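\documentclass[11pt, twoside]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{indentfirst}
\usepackage{txfonts}
\usepackage{enumerate}
\usepackage{anysize}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title{\bf\Large Existence of Minimizers for Nonlocal Functionals
Without Convexity or Compactness\footnotetext{\hspace{-0.35cm}2020
\emph{Mathematics Subject Classification}.
Primary 49J45; Secondary 49J10, 46E35, 26B30, 94A08.
\endgraf\emph{Key words and phrases}.
Nonlocal nonconvex functional, existence of minimizers, Young measure,
positive definite kernel, total variation, image denoising.}}
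\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-0.7cm}
\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract.}\quad
Let $\Omega\subset\mathbb R^N$. We study when
$$
J(u):=\int_\Omega\int_\Omega W(x,y,u(x),u(y))\,dx\,dy+\int_\Omega G(x,u(x))\,dx
$$
attains its infimum, where $W$ and $G$ are nonnegative and lower semicontinuous
in the values of $u$, and $G$ is coercive. We prove that it always does if
$W(x,y,s,t)$ is a nondecreasing function of $|s-t|$, however singular its
dependence on $(x,y)$ may be. In particular, the denoising problems for the
functionals $\Phi^\gamma_{\lambda,p}$ of Brezis, Seeger, Van Schaftingen, and Yung
have minimizers for all $p\in[1,\infty)$, $\gamma\in\mathbb R$, and
$\lambda\in(0,\infty)$. This was known for $\gamma\in(-p,-1]$, a range which is
empty in the total variation case $p=1$. For Carath\'eodory integrands with
integrable local bounds on a bounded set, we solve the existence problem
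completely: $J$ has a minimizer for every $G$ if and only if no restriction of
$W$ to two states is strictly positive definite on a set of positive measure.
We also find the exact range of $\gamma$ in which minimizing sequences for
$\Phi^\gamma_{\lambda,p}$ are always compact. The proofs combine the second
variation over Young measures with a purification argument which does not
require the relaxed minimizers to be functions.}
\end{minipage}
\end{center}
\vspace{0.1cm}

\tableofcontents

\section{Introduction}

The model of Rudin, Osher, and Fatemi \cite{ROF} restores a noisy image $f$ by
minimizing the sum of the total variation of $u$ and a distance from $u$ to $f$.
A minimizer exists because this energy is convex and has compact sublevel sets
in $L^1$. Several nonlocal substitutes for the total variation and the Sobolev
energy have neither property. The main examples in this article are
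\begin{equation}\label{eq:Phi}
\Phi^\gamma_{\lambda,p}(u;\Omega):=\lambda^p\int_\Omega\int_\Omega
\mathbf 1_{\{|u(x)-u(y)|>\lambda|x-y|^{\beta}\}}\,|x-y|^{\gamma-N}\,dx\,dy,
\qquad \beta:=1+\frac\gamma p,
\end{equation}
where $\Omega\subset\mathbb R^N$, $p\in[1,\infty)$, $\gamma\in\mathbb R$, and
$\lambda\in(0,\infty)$. The case $\gamma=-p$ is due to Nguyen \cite{Nguyen}
(see also Bourgain and Nguyen \cite{BourgainNguyen}), the case $\gamma=N$ to
Brezis et al.\ \cite{BVY}, and the whole family to Brezis et al.\ \cite{BSVY}.
For $\gamma\notin(-1,0]$, Lin et al.\ \cite{Lin} proved that these functionals
$\Gamma$-converge to a positive multiple of the Sobolev energy or, when $p=1$,
of the total variation.

Much less is known about whether the approximating problems
\begin{equation}\label{eq:denoising}
\inf_{u\in L^q(\Omega)}\left\{\Phi^\gamma_{\lambda,p}(u;\Omega)
+\int_\Omega|u-f|^q\,dx\right\}
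\end{equation}
have solutions. Brezis and Nguyen \cite{BrezisNguyen} considered the same
question for
\begin{equation}\label{eq:Lambda}
\Lambda_\delta(u):=\int_\Omega\int_\Omega
\frac{\delta\,\varphi(|u(x)-u(y)|/\delta)}{|x-y|^{N+1}}\,dx\,dy
\end{equation}
with $\varphi$ nondecreasing. They obtained minimizers from a compactness
theorem \cite[Theorem~2]{BrezisNguyen} which requires $\varphi>0$ on
$(0,\infty)$. This leaves out their first example
$\varphi=\mathbf 1_{(1,\infty)}$, which gives $\Phi^{-1}_{\delta,1}$.
Recently, Dai et al.\ \cite[Section~5.1]{DYYZ} used their truncated difference
estimates to solve \eqref{eq:denoising} on cubes when $q=p$ and
$\gamma\in(-p,-1]$. They also showed that the underlying compactness at a fixed
threshold fails for every other $\gamma$. Thus this route cannot reach
$\gamma=-p$, $\gamma=N$, or any $\gamma$ at all when $p=1$.

The general theory of double integrals meets the same obstacle. Their weak lower
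semicontinuity is governed by separate convexity conditions; see Elbau
\cite{Elbau} and Bellido and Mora-Corral \cite{BMC}. Without convexity, one can
relax the problem to Young measures, as Pedregal \cite{Pedregal} did, but the
relaxed solutions need not be functions. Moreover, the weakly lower
semicontinuous envelope need not be a double integral \cite{KZ}.

In this article, we show that \eqref{eq:denoising} is solvable for all values of
the parameters, and we identify what decides attainment for general double
integrals. Let $m,N\in\mathbb N$, and let $\Omega\subset\mathbb R^N$ be a Borel
set of positive measure. An \emph{interaction} is a Borel function
$W:\Omega^2\times(\mathbb R^m)^2\to[0,\infty]$ which is lower semicontinuous in
its last two variables jointly and satisfies $W(x,y,s,t)=W(y,x,t,s)$.
A Borel function $G:\Omega\times\mathbb R^m\to[0,\infty]$ is \emph{admissible} if
$\{s:G(x,s)\le c\}$ is compact for any $x\in\Omega$ and $c\in\mathbb R$.
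For a measurable $u:\Omega\to\mathbb R^m$, let
\begin{equation}\label{eq:J}
J(u):=\int_\Omega\int_\Omega W(x,y,u(x),u(y))\,dx\,dy+\int_\Omega G(x,u(x))\,dx.
\end{equation}
A \emph{Young measure} is a Borel family $\nu=\{\nu_x\}_{x\in\Omega}$ of
probability measures on $\mathbb R^m$. We extend $J$ to Young measures by
\begin{equation}\label{eq:Jbar}
\overline J(\nu):=\mathcal B(\nu,\nu)+\int_\Omega\int G(x,s)\,d\nu_x(s)\,dx,
\end{equation}
where, for families $\eta$ and $\zeta$ of possibly signed measures,
$$
\mathcal B(\eta,\zeta):=\int_\Omega\int_\Omega\iint
W(x,y,s,t)\,d\eta_x(s)\,d\zeta_y(t)\,dx\,dy.
$$

Our first theorem uses only the following condition near the diagonal. It says
that nearby points gain nothing by taking different values.
\begin{enumerate}
\item[(D)] For any $x_0\in\Omega$, any $s_0\ne t_0$ in $\mathbb R^m$, and any
$\varepsilon\in(0,\infty)$, there exists $r\in(0,\infty)$ such that
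$$
W(x,y,s,s')+W(x,y,t,t')\le W(x,y,s,t')+W(x,y,t,s')+\varepsilon
$$
whenever $x,y\in\Omega\cap B(x_0,r)$, $x\neq y$, $s,s'\in B(s_0,r)$, and
$t,t'\in B(t_0,r)$.
\end{enumerate}
If $W(x,y,s,t)$ is a nondecreasing function of $|s-t|$ for each $(x,y)$, then (D)
holds with $r=|s_0-t_0|/4$. Indeed, $|s-s'|$ and $|t-t'|$ are then less than
$2r$, while $|s-t'|$ and $|t-s'|$ are greater than $2r$.

\begin{theorem}\label{thm:existence}
Let $W$ be an interaction satisfying {\rm(D)}, let $G$ be admissible, and assume
that $J\not\equiv\infty$. Then the following statements hold.
\begin{enumerate}[\rm(i)]
\item $J$ and $\overline J$ attain their infima, and $\min J=\min\overline J$.
\item Any minimizer $\nu$ of $\overline J$ is a superposition of minimizers of
$J$. Precisely, let $U:\Omega\times(0,1)\to\mathbb R^m$ be any Borel map such that,
for each $x$, $U(x,\cdot)$ pushes the Lebesgue measure forward to $\nu_x$. Then
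$U(\cdot,\theta)$ minimizes $J$ for almost every $\theta\in(0,1)$.
\end{enumerate}
\end{theorem}

The integrands in \eqref{eq:Phi} and \eqref{eq:Lambda} are nondecreasing in
$|s-t|$, the function $G(x,s):=|s-f(x)|^q$ is admissible, and $u=0$ has finite
energy. Hence Theorem~\ref{thm:existence} has the following consequence.

\begin{corollary}\label{cor:denoising}
Let $q\in[1,\infty)$ and $f\in L^q(\Omega)$.
\begin{enumerate}[\rm(i)]
\item For any $p\in[1,\infty)$, $\gamma\in\mathbb R$, and $\lambda\in(0,\infty)$,
the infimum in \eqref{eq:denoising} is attained.
\item The same holds with $\Phi^\gamma_{\lambda,p}$ replaced by $\Lambda_\delta$,
for any $\delta\in(0,\infty)$ and any nondecreasing lower semicontinuous
$\varphi:[0,\infty)\to[0,\infty]$ with $\varphi(0)=0$.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}[\rm(i)]
\item Theorem~\ref{thm:existence} applies equally to
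$k(x,y)\varphi(|s-t|)$ with any nonnegative symmetric Borel kernel $k$, and hence
to nonconvex neighborhood filters of the kind studied in \cite{KOJ}. Since $G$
may be infinite, it also allows obstacles, prescribed values on a part of
$\Omega$, and maps into closed subsets of $\mathbb R^m$.

\item The closest earlier result is due to Murray and Pickarski \cite{MP}. In the
setting of dimension reduction, they considered costs $c(x,y,|s-t|^2)$ for which
$c(x,x,\cdot)$ has a \emph{unique} minimum at $0$. Under further assumptions on
$c$, they proved that every relaxed minimizer is a function, and so obtained
existence without weak lower semicontinuity. Theorem~\ref{thm:existence} needs no
strictness, continuity, or local integrability, and in this generality relaxed
minimizers need not be functions. Even for \eqref{eq:denoising} with $\gamma=-p$
and $q=1$, the minimizers themselves can oscillate arbitrarily fast; see
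Proposition~\ref{prop:noncompact}.
\end{enumerate}
\end{remark}

Our second theorem gives a necessary and sufficient condition. Call an
interaction $W$ \emph{regular} if it is finite and continuous in $(s,t)$ and, for
any $R\in(0,\infty)$,
$$
k_R(x,y):=\sup_{|s|,|t|\le R}W(x,y,s,t)\quad\text{belongs to }L^1(\Omega\times\Omega).
$$
For a Borel set $A\subset\Omega$ and bounded Borel maps $a,b:A\to\mathbb R^m$,
define the \emph{two-state kernel}
\begin{align*}
K_{a,b}(x,y)&:=W(x,y,a(x),a(y))+W(x,y,b(x),b(y))\\
&\qquad-W(x,y,a(x),b(y))-W(x,y,b(x),a(y)).
\end{align*}
It is \emph{strictly positive definite on $A$} if
$$
Q_{a,b}(g):=\int_A\int_AK_{a,b}(x,y)g(x)g(y)\,dx\,dy>0,
\quad\forall\,g\in L^\infty(A)\setminus\{0\}.
$$

\begin{theorem}\label{thm:criterion}
Let $\Omega$ be bounded, $W$ be a regular interaction, and $q\in[1,\infty)$.
Then the following three statements are equivalent.
\begin{enumerate}[\rm(i)]
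\item $J$ has a minimizer for any admissible $G$ with $J\not\equiv\infty$.
\item $J$ has a minimizer for any nonnegative Borel $G$ which is continuous in $s$
and satisfies
\begin{equation}\label{eq:growth}
C^{-1}|s|^q-C\le G(x,s)\le C|s|^q+\alpha(x)
\end{equation}
for some $C\in(0,\infty)$ and $\alpha\in L^1(\Omega)$.
\item No two-state kernel of $W$ is strictly positive definite on a set of
positive measure.
\end{enumerate}
\end{theorem}

Thus, if attainment fails for some $G$, through oscillations of whatever
complexity, then it already fails for some $G$ through an oscillation between two
states. For interactions of product form, the condition becomes explicit, and it
involves no convexity.

\begin{corollary}\label{cor:product}
Let $\Omega$ be bounded and $\varphi:\mathbb R^m\to[0,\infty)$ be continuous and
even. Then the following two statements are equivalent.
\begin{enumerate}[\rm(i)]
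\item $\varphi(0)=\min\varphi$.
\item For any bounded symmetric Borel $k:\Omega^2\to[0,\infty)$ and any admissible
$G$, the functional $J$ with $W(x,y,s,t):=k(x,y)\varphi(s-t)$ has a minimizer
whenever $J\not\equiv\infty$.
\end{enumerate}
\end{corollary}

We give two further applications to \eqref{eq:Phi}.
Theorem~\ref{thm:compactness} shows that minimizing sequences are compact for
every admissible $G$ exactly when $\gamma\in(-p,0]\cup(0,(N-1)p)$.
Corollary~\ref{cor:convergence} shows that the solutions of \eqref{eq:denoising}
converge to the solution of the local problem. We do not determine the constant
in the $\Gamma$-limit, and we make no claim of uniqueness at a fixed threshold.

Both main theorems start from the fact that $\overline J$ is quadratic, so that
its second variation at a minimizer is a positive semidefinite kernel. Under (D),
this kernel is essentially nonpositive near its diagonal, which forces it to
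vanish. Then $W$ splits into a function of $s$ plus a function of $t$, but only
outside a null set, and this set may contain the graphs of all the functions of
interest. Lower semicontinuity lets us pass to those graphs. The use of a flat
direction of a quadratic form goes back to Motzkin and Straus \cite{MS}. For
Theorem~\ref{thm:criterion}, we select an extreme minimizer, as in
Lindenstrauss' proof \cite{Lindenstrauss} of Lyapunov's convexity theorem, and
transfer the strict positivity of its second variation to two states by duality.
Condition (iii) is a quadratic analogue of the noninjectivity condition of
Kingman and Robertson \cite{KR}.

Section~\ref{sec:existence} contains the proof of Theorem~\ref{thm:existence},
and Section~\ref{sec:criterion} those of Theorem~\ref{thm:criterion} and
Corollary~\ref{cor:product}. The two applications are given in
Section~\ref{sec:applications}.

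Finally, we fix some notation. We write $\mathbb N:=\{1,2,\ldots\}$,
$Q_0:=(0,1)^N$, and $c_\pm:=\max\{\pm c,0\}$. The symbols $|A|$, $\mathbf 1_A$,
$B(z,r)$, and $\delta_s$ stand for the Lebesgue measure of $A$, its indicator, an
open ball, and a Dirac mass. Measurable functions are identified with Borel
representatives, and the integrands in \eqref{eq:Phi} and \eqref{eq:Lambda} are
set to $0$ when $x=y$. A map $U$ as in Theorem~\ref{thm:existence}(ii) is called a
\emph{parametrization} of $\nu$; every Young measure has one by
\cite[Lemma~3.22]{Kallenberg}. For $j\in\mathbb N$, $\chi_j$ denotes the indicator
of $\{x\in\mathbb R^N:\lfloor2^jx_1\rfloor\text{ is even}\}$, so that
$\chi_j\to\frac12$ weakly-$*$ in $L^\infty$.

\section{Proof of Theorem~\ref{thm:existence}}\label{sec:existence}

We need four lemmas. The first two hold for any interaction $W$ and any
admissible $G$, and they are used again in Section~\ref{sec:criterion}.

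Let $\rho(x):=e^{-|x|^2}\mathbf 1_\Omega(x)$. We say that Young measures $\nu^j$
\emph{converge} to $\nu$ if the finite measures $\rho(x)\,d\nu^j_x(s)\,dx$ converge
to $\rho(x)\,d\nu_x(s)\,dx$ against bounded continuous functions on
$\mathbb R^N\times\mathbb R^m$. We use the following standard fact; see
\cite{Balder,Valadier}. If finite measures $\sigma_j$ on
$\mathbb R^k\times\mathbb R^l$ have a common first marginal and converge to
$\sigma$ against bounded continuous functions, and if
$F:\mathbb R^k\times\mathbb R^l\to[0,\infty]$ is Borel and lower semicontinuous in
its second variable, then
\begin{equation}\label{eq:lsc}
\int F\,d\sigma\le\varliminf_{j\to\infty}\int F\,d\sigma_j.
\end{equation}

\begin{lemma}\label{lem:young}
Any sequence of Young measures on which $\overline J$ is bounded has a convergent
subsequence, and both terms in \eqref{eq:Jbar} are sequentially lower
semicontinuous. If $\{\delta_{u_j(x)}\}$ converges to $\{\delta_{u(x)}\}$, then a
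subsequence of $\{u_j\}$ converges to $u$ almost everywhere.
\end{lemma}

\begin{proof}
Let $g_R(x):=\inf_{|s|>R}G(x,s)$. The sets $\{g_R<c\}$ are projections of Borel
sets, so $g_R$ is Lebesgue measurable. Since $G$ is admissible, $g_R$ increases to
$\infty$ pointwise as $R\to\infty$. For any $M\in(0,\infty)$ and any Young measure
$\nu$,
$$
\int_\Omega\nu_x(\{|s|>R\})\rho(x)\,dx
\le\int_{\{g_R<M\}}\rho\,dx+\frac{\overline J(\nu)}M.
$$
This gives tightness. Prokhorov's theorem and disintegration then yield a
convergent subsequence.

The second term in \eqref{eq:Jbar} is lower semicontinuous by \eqref{eq:lsc} with
$F=G/\rho$. For the first, apply \eqref{eq:lsc} to the tensor squares of the
measures, which also converge, with $F=W/[\rho(x)\rho(y)]$. Finally,
\eqref{eq:lsc} with $F(x,s)=1-\min\{|s-u(x)|,1\}$ shows that
$\int\min\{|u_j-u|,1\}\rho\,dx\to0$, which gives the last assertion.
\end{proof}

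For a Young measure $\nu$, let $\mathcal V(\nu)$ be the vector space of all
families $\eta_x=\phi(x,\cdot)\nu_x$, with $\phi$ bounded and Borel, such that
$\eta_x(\mathbb R^m)=0$ for almost every $x$. Families which agree for almost
every $x$ are identified.

\begin{lemma}\label{lem:second}
Assume that $J\not\equiv\infty$.
\begin{enumerate}[\rm(i)]
\item $\overline J$ has a minimizer, and any minimizer $\nu$ satisfies
$\mathcal B(\eta,\eta)\ge0$ for all $\eta\in\mathcal V(\nu)$.
\item Some minimizer $\nu$ satisfies $\mathcal B(\eta,\eta)>0$ for all
$\eta\in\mathcal V(\nu)\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:young}, the set $\mathcal M$ of minimizers of $\overline J$ is
nonempty and sequentially compact. Let $\nu\in\mathcal M$ and
$\eta\in\mathcal V(\nu)$. For small $|\tau|$, $\nu+\tau\eta$ is a Young measure and
$$
\overline J(\nu+\tau\eta)=\overline J(\nu)+\tau L+\tau^2\mathcal B(\eta,\eta)
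$$
for some $L\in\mathbb R$. All the integrals here converge absolutely because
$\overline J(\nu)<\infty$. Minimality gives $L=0$ and
$\mathcal B(\eta,\eta)\ge0$, which is (i).

For (ii), choose functions $\psi_j\in C_{\rm c}(\mathbb R^N\times\mathbb R^m)$ with
$|\psi_j|\le1$ whose span is uniformly dense in
$C_{\rm c}(\mathbb R^N\times\mathbb R^m)$, and let
$$
\Xi(\nu):=\sum_{j=1}^\infty2^{-j}
\left[\int_\Omega\int\psi_j(x,s)\,d\nu_x(s)\,\rho(x)\,dx\right]^2.
$$
Since $\Xi$ is sequentially continuous, it attains its maximum over $\mathcal M$ at
some $\nu$. If $\eta\in\mathcal V(\nu)$ and $\mathcal B(\eta,\eta)=0$, then
$\nu\pm\tau\eta\in\mathcal M$ for small $\tau>0$. Since
$$
\Xi(\nu+\tau\eta)+\Xi(\nu-\tau\eta)=2\Xi(\nu)+2\tau^2\Xi(\eta),
$$
we obtain $\Xi(\eta)=0$, that is, $\eta=0$.
\end{proof}

A positive semidefinite matrix with zero diagonal is zero. The next lemma is a
version of this fact for integrable kernels, whose values on the diagonal have no
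meaning.

\begin{lemma}\label{lem:vanishing}
Let $(Z,\pi)$ be a $\sigma$-finite measure space, and let
$K\in L^1(\pi\otimes\pi)$ be symmetric and satisfy
$$
Q(g):=\iint K(z,z')g(z)g(z')\,d\pi(z)\,d\pi(z')\ge0,
\quad\forall\,g\in L^\infty(\pi).
$$
Assume that, for any $\varepsilon\in(0,\infty)$, $Z$ is a countable union of
measurable sets $Z_i$ such that $K\le\varepsilon$ almost everywhere on
$Z_i\times Z_i$. Then $K=0$ almost everywhere.
\end{lemma}

\begin{proof}
The function $\sqrt Q$ is a seminorm. Fix $\varepsilon$ and a set $E$ of finite
measure. We may take the sets $Z_i$ to be disjoint. With
$E_n:=E\cap(Z_1\cup\cdots\cup Z_n)$, we have
$$
\sqrt{Q(\mathbf 1_{E_n})}\le\sum_{i=1}^n\sqrt{Q(\mathbf 1_{E\cap Z_i})}
\le\sum_{i=1}^n\sqrt\varepsilon\,\pi(E\cap Z_i)\le\sqrt\varepsilon\,\pi(E).
$$
Letting $n\to\infty$ by dominated convergence, and then $\varepsilon\to0^+$, gives
$Q(\mathbf 1_E)=0$. By the Cauchy--Schwarz inequality for $Q$, the integral of $K$
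over $E\times F$ vanishes for all sets $E$ and $F$ of finite measure. Hence $K=0$
almost everywhere.
\end{proof}

The last lemma passes from a product measure to an arbitrary coupling, which may
be singular with respect to the product.

\begin{lemma}\label{lem:coupling}
Let $\mu$ and $\mu'$ be Borel probability measures on $\mathbb R^m$. Let
$w:(\mathbb R^m)^2\to[0,\infty]$ be lower semicontinuous and
$\mu\otimes\mu'$-integrable, and assume that
\begin{equation}\label{eq:flat}
w(s,s')+w(t,t')=w(s,t')+w(t,s')
\end{equation}
for $\mu\otimes\mu\otimes\mu'\otimes\mu'$-almost every $(s,t,s',t')$. Then any
probability measure $\sigma$ with marginals $\mu$ and $\mu'$ satisfies
$$
\int w\,d\sigma\le\int w\,d(\mu\otimes\mu').
$$
\end{lemma}

\begin{proof}
Integrating \eqref{eq:flat} in $(t,t')$, we find real-valued Borel functions
$c\in L^1(\mu)$ and $c'\in L^1(\mu')$ such that
\begin{equation}\label{eq:split}
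w(s,s')=c(s)+c'(s')\quad\text{for }\mu\otimes\mu'\text{-almost every }(s,s').
\end{equation}
Let $S$ be the set of all $s$ such that $(s,c(s))$ lies in the support of the
image of $\mu$ under $t\mapsto(t,c(t))$. Then $\mu(S)=1$. Define $S'$ from $\mu'$
and $c'$ in the same way.

Let $s\in S$, $s'\in S'$, and $n\in\mathbb N$. The sets
$$
\left\{t:|t-s|+|c(t)-c(s)|<\tfrac1n\right\}\quad\text{and}\quad
\left\{t':|t'-s'|+|c'(t')-c'(s')|<\tfrac1n\right\}
$$
have positive measure for $\mu$ and $\mu'$, respectively. Their product therefore
contains a point $(t_n,t_n')$ at which the identity in \eqref{eq:split} holds. By
lower semicontinuity,
$$
w(s,s')\le\varliminf_{n\to\infty}w(t_n,t_n')=c(s)+c'(s').
$$
This holds at \emph{every} point of $S\times S'$, and $\sigma(S\times S')=1$. Thus
$$
\int w\,d\sigma\le\int c\,d\mu+\int c'\,d\mu'=\int w\,d(\mu\otimes\mu'),
$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
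Let $\nu$ be any minimizer of $\overline J$; one exists by Lemma~\ref{lem:second}.
On $Z:=\Omega\times\mathbb R^m\times\mathbb R^m$, consider the measure
$$
d\pi(x,s,t):=d\nu_x(s)\,d\nu_x(t)\,dx.
$$
For $z=(x,s,t)$ and $z'=(y,s',t')$, let
\begin{equation}\label{eq:K}
K(z,z'):=W(x,y,s,s')+W(x,y,t,t')-W(x,y,s,t')-W(x,y,t,s').
\end{equation}
Each of the four terms has integral $\mathcal B(\nu,\nu)<\infty$ with respect to
$\pi\otimes\pi$. So $K$ is defined almost everywhere, integrable, and symmetric.

Given a bounded Borel function $g$ on $Z$, let
$$
\phi(x,s):=\int[g(x,s,t)-g(x,t,s)]\,d\nu_x(t)
\quad\text{and}\quad\eta_x:=\phi(x,\cdot)\nu_x.
$$
For any $\psi\in L^1(\nu_x)$,
$$
\int\psi\,d\eta_x=\iint g(x,s,t)[\psi(s)-\psi(t)]\,d\nu_x(s)\,d\nu_x(t).
$$
Hence $\eta\in\mathcal V(\nu)$ and, by Lemma~\ref{lem:second}(i),
$$
\iint K(z,z')g(z)g(z')\,d\pi(z)\,d\pi(z')=\mathcal B(\eta,\eta)\ge0.
$$

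Fix $\varepsilon\in(0,\infty)$, and let $Z_0:=\{(x,s,t)\in Z:s=t\}$. Then $K=0$
almost everywhere on $Z_0\times Z_0$. By (D), each point of $Z\setminus Z_0$ has a
relatively open neighborhood $O$ such that $K\le\varepsilon$ almost everywhere on
$O\times O$, and countably many of these cover $Z\setminus Z_0$.
Lemma~\ref{lem:vanishing} now gives
\begin{equation}\label{eq:Kzero}
K=0\quad\pi\otimes\pi\text{-almost everywhere}.
\end{equation}

Let $U$ be a parametrization of $\nu$. By \eqref{eq:Kzero} and Fubini's theorem,
for almost every $(x,y)$, Lemma~\ref{lem:coupling} applies to
$w=W(x,y,\cdot,\cdot)$, $\mu=\nu_x$, and $\mu'=\nu_y$. Taking for $\sigma$ the law
of $\theta\mapsto(U(x,\theta),U(y,\theta))$, we obtain
$$
\int_0^1W(x,y,U(x,\theta),U(y,\theta))\,d\theta
\le\iint W(x,y,s,t)\,d\nu_x(s)\,d\nu_y(t).
$$
We integrate this in $(x,y)$ and add the term with $G$, for which equality holds.
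This gives
$$
\int_0^1J(U(\cdot,\theta))\,d\theta\le\overline J(\nu).
$$
On the other hand, $J(u)\ge\overline J(\nu)$ for every measurable $u$, because
$\{\delta_{u(x)}\}$ is a Young measure. Therefore
$J(U(\cdot,\theta))=\overline J(\nu)=\inf J$ for almost every $\theta$, which proves
both (i) and (ii).
\end{proof}

\section{A Sharp Criterion for Attainment}\label{sec:criterion}

In this section, $\Omega$ is bounded and $W$ is regular. Any $G$ as in
Theorem~\ref{thm:criterion}(ii) is admissible and gives $J(0)<\infty$, so (i)
implies (ii). We show that (iii) implies (i) in Subsection~\ref{s3.1} and that
(ii) implies (iii) in Subsection~\ref{s3.2}. Subsection~\ref{s3.3} treats
interactions of product form.

\subsection{Reduction to Two States}\label{s3.1}

\begin{proposition}\label{prop:two-states}
Let $\nu$ be a Young measure with $\mathcal B(\nu,\nu)<\infty$ such that
$\mathcal B(\eta,\eta)>0$ for all $\eta\in\mathcal V(\nu)\setminus\{0\}$. Then either
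$\nu_x$ is a Dirac mass for almost every $x$, or some two-state kernel is strictly
positive definite on a set of positive measure.
\end{proposition}

\begin{proof}
Assume that the first alternative fails. We proceed in four steps.

\emph{Step 1: Localization.}
For large $R$, with $Y:=\{s\in\mathbb R^m:|s|\le R\}$, the Borel set
$$
A_0:=\left\{x\in\Omega:\nu_x(Y)\ge\tfrac12\ \text{and}\
(\nu_x\otimes\nu_x)(\{(s,t)\in Y^2:s\ne t\})>0\right\}
$$
has positive measure. For $x\in A_0$, let $\mu_x$ be the normalized restriction of
$\nu_x$ to $Y$, and let $d\mu:=d\mu_x(s)\,dx$ on $A_0\times Y$. Let $\mathcal V_0$
consist of the families $\eta$ which vanish outside $A_0$ and on $A_0$ have the
form $\eta_x=\phi(x,\cdot)\mu_x$, with $\phi$ bounded and Borel and $\eta_x(Y)=0$.
Since $\mu_x\le2\nu_x$, we have $\mathcal V_0\subset\mathcal V(\nu)$.

\emph{Step 2: A density property.}
For $\eta\in\mathcal V_0$, let
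$$
h_\eta(x,s):=\int_{A_0}\int W(x,y,s,t)\,d\eta_y(t)\,dy.
$$
This is defined for \emph{all} $s\in Y$ whenever $\int_\Omega k_R(x,y)\,dy<\infty$,
and it is bounded by a constant multiple of the latter integral. Let $\mathcal H$
be the vector space of all functions $h_\eta(x,s)+c(x)$ with $\eta\in\mathcal V_0$
and $c\in L^1(A_0)$.

We claim that $\mathcal H$ is dense in $L^1(\mu)$. Indeed, let
$\phi\in L^\infty(\mu)$ annihilate $\mathcal H$, and let
$\eta_x:=\phi(x,\cdot)\mu_x$. Testing against the functions $c(x)$ shows that
$\eta\in\mathcal V_0$. Testing against $h_\eta$ then gives
$\mathcal B(\eta,\eta)=0$, so $\phi=0$. The claim follows from the Hahn--Banach
theorem.

\emph{Step 3: Choice of the two states.}
Let $\{\xi_j\}_{j\in\mathbb N}$ be dense in $L^1(A_0;\mathbb R^m)$. By Step~2, there
exist $h_{j,n}\in\mathcal H$ such that
$$
\int|h_{j,n}(x,s)-\xi_j(x)\cdot s|\,d\mu(x,s)\le2^{-n},\quad\forall\,j,n\in\mathbb N.
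$$
Let $U:A_0\times(0,1)\to Y$ be a parametrization of $\{\mu_x\}$. Summing in $n$ and
using Tonelli's theorem, we find that, for almost every $\theta$, the map
$v:=U(\cdot,\theta)$ satisfies
\begin{equation}\label{eq:good1}
\lim_{n\to\infty}\int_{A_0}|h_{j,n}(x,v(x))-\xi_j(x)\cdot v(x)|\,dx=0,
\quad\forall\,j\in\mathbb N,
\end{equation}
and also
\begin{equation}\label{eq:good2}
v(x)\in\operatorname{supp}\mu_x\quad\text{for almost every }x\in A_0.
\end{equation}
Moreover,
$$
\int_0^1\int_0^1|\{x\in A_0:U(x,\theta)\ne U(x,\theta')\}|\,d\theta\,d\theta'
=\int_{A_0}(\mu_x\otimes\mu_x)(\{s\ne t\})\,dx>0.
$$
We can therefore choose $a,b:A_0\to Y$, both satisfying \eqref{eq:good1} and
\eqref{eq:good2}, such that $A:=\{a\ne b\}$ has positive measure.

\emph{Step 4: $K_{a,b}$ is strictly positive definite on $A$.}
Let $g\in L^\infty(A)$ satisfy $Q_{a,b}(g)\le0$. We must show that $g=0$. Let
$$
\zeta_x:=g(x)\left[\delta_{a(x)}-\delta_{b(x)}\right]\quad\text{for }x\in A,
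$$
and $\zeta_x:=0$ otherwise, so that $\mathcal B(\zeta,\zeta)=Q_{a,b}(g)$.

We first approximate $\zeta$ by elements of $\mathcal V_0$. By \eqref{eq:good2}, for
each $n\in\mathbb N$ there exists $c_n>0$ such that
$$
A_n:=\left\{x\in A:\mu_x\left(B\left(a(x),\tfrac1n\right)\right)\ge c_n\ \text{and}\
\mu_x\left(B\left(b(x),\tfrac1n\right)\right)\ge c_n\right\}
$$
satisfies $|A\setminus A_n|\le2^{-n}$. For $x\in A_n$, obtain $\zeta^n_x$ from
$\zeta_x$ by replacing the two Dirac masses with the normalized restrictions of
$\mu_x$ to these two balls. Let $\zeta_x^n:=0$ for $x\notin A_n$. Then
$\zeta^n\in\mathcal V_0$, and almost every $x\in A$ lies in $A_n$ for all large $n$.
We now use the continuity of $W$ in $(s,t)$ and dominated convergence, with a
multiple of $k_R$ as the majorant. For any $\eta\in\mathcal V_0$ and
$\tau\in\mathbb R$, they give
$$
\mathcal B(\zeta+\tau\eta,\zeta+\tau\eta)
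=\lim_{n\to\infty}\mathcal B(\zeta^n+\tau\eta,\zeta^n+\tau\eta)\ge0.
$$
Since $\mathcal B(\zeta,\zeta)\le0$, this forces $\mathcal B(\zeta,\eta)=0$ for all
$\eta\in\mathcal V_0$. In other words,
$$
\int_Ag(x)[h(x,a(x))-h(x,b(x))]\,dx=0,\quad\forall\,h\in\mathcal H.
$$
Taking $h=h_{j,n}$ and using \eqref{eq:good1}, we obtain
$\int_Ag\,\xi_j\cdot(a-b)\,dx=0$ for every $j$. Hence $g\,(a-b)=0$ almost everywhere
on $A$, and so $g=0$.
\end{proof}

\begin{proof}[Proof that {\rm(iii)} implies {\rm(i)} in Theorem~\ref{thm:criterion}]
Let $\nu$ be the minimizer given by Lemma~\ref{lem:second}(ii). By (iii) and
Proposition~\ref{prop:two-states}, $\nu_x=\delta_{u(x)}$ almost everywhere for some
Borel map $u$. Then $J(u)=\min\overline J\le\inf J$.
\end{proof}

\subsection{Failure of Attainment}\label{s3.2}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(iii)} in Theorem~\ref{thm:criterion}]
Assume that $K_{a,b}$ is strictly positive definite on a set $A$ with $|A|>0$. We
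construct $G$ as in (ii) for which $J$ has no minimizer. Extend $a$ and $b$ by $0$
to $\Omega$, and fix $R$ with $|a|,|b|\le R$.

For a Borel function $\chi:\Omega\to[0,1]$, let
$\nu^\chi_x:=\chi(x)\delta_{a(x)}+[1-\chi(x)]\delta_{b(x)}$. Expanding around
$\chi=\frac12$, we find
$$
\mathcal B(\nu^\chi,\nu^\chi)=\mathcal B(\nu^{1/2},\nu^{1/2})
+\int_\Omega\ell\left(\chi-\tfrac12\right)dx+Q_{a,b}\left(\chi-\tfrac12\right),
$$
where the function
$$
\ell(x):=2\int_\Omega\int[W(x,y,a(x),t)-W(x,y,b(x),t)]\,d\nu_y^{1/2}(t)\,dy
$$
is integrable. Consequently, for a constant $c_0$ independent of $\chi$,
\begin{equation}\label{eq:I}
I(\chi):=\mathcal B(\nu^\chi,\nu^\chi)+\int_\Omega[\chi\ell_-+(1-\chi)\ell_+]\,dx
=c_0+Q_{a,b}\left(\chi-\tfrac12\right).
\end{equation}
Thus $I(\chi)>c_0$ whenever $\chi$ takes only the values $0$ and $1$. On the other
hand, $I(\chi_j)\to c_0$, because $[\chi_j(x)-\frac12][\chi_j(y)-\frac12]$ tends to
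$0$ weakly-$*$ and $K_{a,b}$ is integrable.

We next choose $G$ so that values other than $a(x)$ and $b(x)$ bring no advantage.
For $r\in[0,\infty)$, let $\omega(x,y,r)$ be the supremum of
$$
W(x,y,s_0,t_0)-W(x,y,s,t)
$$
over $s_0\in\{a(x),b(x)\}$, $t_0\in\{a(y),b(y)\}$, $|s-s_0|\le r$, and
$|t-t_0|\le r$. This function is Borel, symmetric in $(x,y)$, and continuous and
nondecreasing in $r$. It vanishes at $r=0$ and satisfies $0\le\omega\le k_R$. Define
$$
\Theta(x,r):=r^q+2\int_\Omega\omega(x,y,r)\,dy
$$
and
\begin{equation}\label{eq:G}
G(x,s):=\min\left\{\ell_-(x)+\Theta(x,|s-a(x)|),\ \ell_+(x)+\Theta(x,|s-b(x)|)\right\}.
\end{equation}
On the null set where $\int_\Omega k_R(x,y)\,dy=\infty$, let $G(x,s):=|s|^q$
instead. Then $G$ is continuous in $s$ and satisfies \eqref{eq:growth}.

Since $\Theta(x,0)=0$, we have $J(\chi_ja+(1-\chi_j)b)\le I(\chi_j)$, and hence
$\inf J\le c_0$. Now let $u$ be any measurable map. Let $\chi(x):=1$ if the first
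expression in \eqref{eq:G} realizes $G(x,u(x))$, and $\chi(x):=0$ otherwise. With
$v:=\chi a+(1-\chi)b$ and $r:=|u-v|$, the definition of $\omega$ gives
$$
W(x,y,u(x),u(y))\ge W(x,y,v(x),v(y))-\omega(x,y,r(x))-\omega(x,y,r(y)).
$$
The integral of the last two terms is compensated by
$\int_\Omega\Theta(x,r(x))\,dx$. Therefore $J(u)\ge I(\chi)>c_0$, and $J$ has no
minimizer. Theorem~\ref{thm:criterion} is now proved.
\end{proof}

\subsection{Interactions of Product Form}\label{s3.3}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
Assume (i). If $s,s'\in B(s_0,r)$ and $t,t'\in B(t_0,r)$, then
$$
\varphi(s-s')+\varphi(t-t')-\varphi(s-t')-\varphi(t-s')
\le2\sup_{|z|<2r}[\varphi(z)-\varphi(0)],
$$
which tends to $0$ with $r$. Since $k$ is bounded and nonnegative, (D) holds, and
Theorem~\ref{thm:existence} gives (ii).

Conversely, assume that $\varphi(z)<\varphi(0)$ for some $z\in\mathbb R^m$. Let
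$k(x,y):=e^{-|x-y|^2}$, $a:=0$, and $b:=z$. Then $W$ is regular and
$$
K_{a,b}(x,y)=2[\varphi(0)-\varphi(z)]e^{-|x-y|^2}.
$$
This kernel is strictly positive definite on $\Omega$ by Plancherel's theorem, so
(ii) fails by Theorem~\ref{thm:criterion}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:criterion} also gives existence in cases where (D) fails. Consider
the double well $\varphi(z):=(|z|^2-1)^2$. If $k\equiv1$, then $W$ is a polynomial
in $(s,t)$. Every two-state kernel then has finite rank, and minimizers exist for
every admissible $G$. If $k$ is a Gaussian, the preceding proof shows that they
need not exist.
\end{remark}

\section{Further Applications}\label{sec:applications}

We return to the functionals \eqref{eq:Phi}. In this section, $m=1$,
$\Omega=Q_0$, $\beta=1+\frac\gamma p$, and
$$
J(u)=\Phi^\gamma_{\lambda,p}(u;Q_0)+\int_{Q_0}G(x,u(x))\,dx.
$$

\subsection{Compactness of Minimizing Sequences}

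By \cite[Section~5.1]{DYYZ}, sequences of bounded energy are compact exactly when
$\gamma\in(-p,-1]$. Minimizing sequences are compact in a larger range. When
$N\ge2$, its upper endpoint comes from space-filling curves.

\begin{theorem}\label{thm:compactness}
Let $p\in[1,\infty)$, $\gamma\in\mathbb R$, and $\lambda\in(0,\infty)$. Then the
following two statements are equivalent.
\begin{enumerate}[\rm(i)]
\item $\gamma\in(-p,0]\cup(0,(N-1)p)$.
\item For any admissible $G$ with $J\not\equiv\infty$, any minimizing sequence of
$J$ has a subsequence which converges almost everywhere.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), so that $\beta>0$. By Lemma~\ref{lem:young} and
Theorem~\ref{thm:existence}(i), a minimizing sequence has a subsequence whose Young
measures converge to a minimizer $\nu$ of $\overline J$. It suffices to show that
$\nu_x$ is a Dirac mass for almost every $x$.

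Suppose not, and let $\pi$ and $K$ be as in the proof of
Theorem~\ref{thm:existence}. The support of $\pi$ contains a point $(x_0,s_0,t_0)$
with $s_0\ne t_0$. Choose $r>0$ such that $|s_0-t_0|-2r>\lambda(2r)^\beta$, and let
$$
O:=[Q_0\cap B(x_0,r)]\times B(s_0,r)\times B(t_0,r).
$$
On $O\times O$, for $x\ne y$, the last two terms in \eqref{eq:K} both equal
$\lambda^p|x-y|^{\gamma-N}$, the largest value of $W(x,y,\cdot,\cdot)$. By
\eqref{eq:Kzero}, so do the first two, almost everywhere. Thus the image $\sigma$
of $\pi|_O$ under $(x,s,t)\mapsto(x,s)$ satisfies
\begin{equation}\label{eq:expanding}
|s-s'|>\lambda|x-y|^\beta\quad\text{for }\sigma\otimes\sigma
\text{-almost every }((x,s),(y,s')).
\end{equation}
Also, $d\sigma\le d\nu_x(s)\,dx$, and the first marginal of $\sigma$ has a density
$\varrho$ with $0\le\varrho\le1$ and $\int\varrho\,dx>0$.

If $\gamma\le0$, then \eqref{eq:expanding} gives
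$$
\overline J(\nu)\ge\lambda^p\int_{\mathbb R^N}|h|^{\gamma-N}
\int\varrho(x)\varrho(x+h)\,dx\,dh=\infty,
$$
because the inner integral is continuous in $h$ and positive at $h=0$. This is a
contradiction.

If $\gamma\in(0,(N-1)p)$, then $\beta<N$. By \eqref{eq:expanding}, any two points
$(x,s)$ and $(y,s')$ of $\operatorname{supp}\sigma$ satisfy
$|s-s'|\ge\lambda|x-y|^\beta$. Divide $[s_0-r,s_0+r]$ into $n$ equal intervals. This
covers the projection of $\operatorname{supp}\sigma$ onto $\mathbb R^N$ by $n$ sets
of diameter at most $[2r/(\lambda n)]^{1/\beta}$. The projection therefore has
measure at most $Cn^{1-N/\beta}$ for every $n$, so it is null. This contradicts
$\int\varrho\,dx>0$, and (ii) follows.

Now assume that (i) fails. It is enough to find a bounded Borel function $a$ and a
number $M>0$ such that $\Phi^\gamma_{\lambda,p}(a+M\chi;Q_0)$ has the same finite
value for all indicators $\chi$. Indeed, let $G(x,s):=0$ for
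$s\in\{a(x),a(x)+M\}$ and $G(x,s):=\infty$ otherwise. Then each $a+M\chi_j$ is a
minimizer, and no subsequence converges almost everywhere.

If $\gamma\le-p$, take $a:=0$ and $M:=\lambda N^{\beta/2}$. Since $\beta\le0$, we
have $M\le\lambda|x-y|^\beta$ for distinct $x,y\in Q_0$, and the common value is
$0$.

In the remaining case, $\gamma>0$ and $\beta\ge N$. There is a surjection
$P:[0,1]\to[0,1]^N$ which is H\"older continuous with exponent $1/N$; see
\cite{Milne}. The Borel function $a_0(x):=\min P^{-1}(\{x\})$ satisfies
$|a_0(x)-a_0(y)|\ge c|x-y|^N$ for some $c>0$. Since $\beta\ge N$, a large multiple
$a$ of $a_0$ satisfies $|a(x)-a(y)|>\lambda|x-y|^\beta$ for all distinct
$x,y\in Q_0$. Take $M>2\sup|a|+\lambda N^{\beta/2}$. Then, for $a+M\chi$, every
pair of distinct points exceeds the threshold. The common value is
$\lambda^p\int_{Q_0}\int_{Q_0}|x-y|^{\gamma-N}\,dx\,dy$, which is finite.
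\end{proof}

For Nguyen's functional, the loss of compactness occurs already for a standard
fidelity term.

\begin{proposition}\label{prop:noncompact}
Let $p\in[1,\infty)$, $\gamma=-p$, $q=1$, and $\lambda\in(0,\infty)$. There exists
$f\in L^\infty(Q_0)$ such that the set of solutions of \eqref{eq:denoising} is not
compact in $L^1(Q_0)$.
\end{proposition}

\begin{proof}
Let $w(x,y):=2\lambda^p|x-y|^{-N-p}$, and fix two disjoint closed cubes in $Q_0$.
Choose first a small subcube $E$ of one of them, and then a small subcube $T$ of
the other, so that
$$
d(x):=\int_Ew(x,y)\,dy\le\frac\lambda2\quad\text{for }x\in T
\qquad\text{and}\qquad
\int_T\frac{w(x,y)}{d(x)}\,dx\le1\quad\text{for }y\in E.
$$
Let $f:=\lambda$ on $E$, $f:=-d$ on $T$, and $f:=\frac\lambda2$ elsewhere.

Let $u\in L^1(Q_0)$ and $e:=|u-f|$. If $x\in T$, $y\in E$, and $e(x)+e(y)<d(x)$,
then $u(y)-u(x)>\lambda$. Therefore
$$
J(u)\ge\int_{T\cup E}e\,dx+\int_T\int_Ew(x,y)
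\left[1-\frac{e(x)+e(y)}{d(x)}\right]dy\,dx\ge\int_Td(x)\,dx.
$$
For any Borel set $S\subset T$, let $u_S:=0$ on $S$ and $u_S:=f$ elsewhere. The
pairs with $|u_S(x)-u_S(y)|>\lambda$ are exactly those with one point in
$T\setminus S$ and the other in $E$. Hence
$$
J(u_S)=\int_{T\setminus S}d(x)\,dx+\int_Sd(x)\,dx=\int_Td(x)\,dx,
$$
and every $u_S$ is a minimizer. The choices $S=T\cap\{\chi_j=1\}$ give a sequence
with no convergent subsequence.
\end{proof}

\subsection{Convergence of Minimizers}

Let $\gamma\in\mathbb R\setminus(-1,0]$. As in \cite{DYYZ}, let $L_\gamma:=0$ if
$\gamma<0$ and $L_\gamma:=\infty$ if $\gamma>0$. Let $\mathcal E_p(u)$ be
$\int_{Q_0}|\nabla u|^p\,dx$ if $p>1$ and the total variation $|Du|(Q_0)$ if $p=1$,
with the value $\infty$ outside $W^{1,p}(Q_0)$ or $\mathrm{BV}(Q_0)$, respectively.
We use two known results.

First, by \cite[Theorem~1.3]{Lin}, there exists
$\kappa=\kappa(N,p,\gamma)\in(0,\infty)$ such that
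$\Phi^\gamma_{\lambda,p}(\cdot;Q_0)$ $\Gamma$-converges to $\kappa\mathcal E_p$ in
$L^p(Q_0)$ as $\lambda\to L_\gamma$. Second, by \cite[Theorem~1.1]{DYYZ}, for any
cube $R$ of edge length $r$ and any measurable $u:R\to\mathbb R$,
\begin{equation}\label{eq:truncated}
\int_R\int_R[T_\lambda u(x,y)]^p\,dx\,dy
\le C_{N,p,\gamma}\,r^{N+p}\,\Phi^\gamma_{\lambda,p}(u;R).
\end{equation}
Here $T_\lambda u(x,y)$ is $(|u(x)-u(y)|-\lambda|x-y|^\beta)_+$ if $\gamma\le-1$ and
$\min\{|u(x)-u(y)|,\lambda|x-y|^\beta\}$ if $\gamma>0$.

\begin{corollary}\label{cor:convergence}
Let $p\in[1,\infty)$, $\gamma\in\mathbb R\setminus(-1,0]$, $q\in(1,\infty)$, and
$f\in L^\infty(Q_0)$. For each $\lambda\in(0,\infty)$, let $u_\lambda$ be any of the
solutions of \eqref{eq:denoising} given by Corollary~\ref{cor:denoising}. Then, as
$\lambda\to L_\gamma$, $u_\lambda$ converges in $L^q(Q_0)$ to the unique minimizer of
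$$
J_0(u):=\kappa\,\mathcal E_p(u)+\int_{Q_0}|u-f|^q\,dx.
$$
\end{corollary}

\begin{proof}
Let $M:=\|f\|_{L^\infty(Q_0)}$. Truncation to $[-M,M]$ increases neither
$\Phi^\gamma_{\lambda,p}$ nor $\mathcal E_p$, and it strictly decreases $|u-f|$ where
$|u|>M$. Hence $|u_\lambda|\le M$ almost everywhere. Comparison with $u=0$ gives
$\Phi^\gamma_{\lambda,p}(u_\lambda;Q_0)\le M^q$.

We have $|u_\lambda(x)-u_\lambda(y)|\le T_\lambda u_\lambda(x,y)+e_\lambda(x,y)$,
where $e_\lambda(x,y)$ is $\min\{2M,\lambda|x-y|^\beta\}$ if $\gamma\le-1$ and
$(2M-\lambda|x-y|^\beta)_+$ if $\gamma>0$. In both cases, $e_\lambda\to0$ in
$L^p(Q_0\times Q_0)$ as $\lambda\to L_\gamma$. Let $P_r$ replace a function by its
averages on the dyadic cubes of edge length $r$. Jensen's inequality and
\eqref{eq:truncated} give
$$
\|u_\lambda-P_ru_\lambda\|^p_{L^p(Q_0)}
\le C\left[r^pM^q+r^{-N}\|e_\lambda\|^p_{L^p(Q_0\times Q_0)}\right].
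$$
Since $P_r$ has finite rank, any sequence $\lambda_j\to L_\gamma$ has a subsequence
along which $u_{\lambda_j}$ converges in $L^p(Q_0)$ to some $u$. By the uniform
bound, it converges in $L^q(Q_0)$ as well.

Let $|v|\le M$, and let $\{v_j\}$ be a recovery sequence for $v$, truncated to
$[-M,M]$. By $\Gamma$-convergence and the minimality of $u_{\lambda_j}$,
$$
J_0(u)\le\varlimsup_{j\to\infty}\left[\Phi^\gamma_{\lambda_j,p}(v_j;Q_0)
+\int_{Q_0}|v_j-f|^q\,dx\right]\le J_0(v).
$$
By truncation, $u$ minimizes $J_0$ among all functions. Since $J_0$ is strictly
convex, this minimizer is unique, and the whole family converges.
\end{proof}

For $p=1$ and $q=2$, $J_0$ is the Rudin--Osher--Fatemi energy. Thus, for every
$\gamma\notin(-1,0]$ and every bounded image, the nonlocal filter defined by
$\Phi^\gamma_{\lambda,1}$ has an output at each threshold, and these outputs
converge to that of the total variation filter.

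\begin{thebibliography}{99}

\bibitem{Balder}
E. J. Balder, A general approach to lower semicontinuity and lower closure in
optimal control theory, SIAM J. Control Optim. 22 (1984), 570--598.

\bibitem{BMC}
J. C. Bellido and C. Mora-Corral, Lower semicontinuity and relaxation via Young
measures for nonlocal variational problems and applications to peridynamics,
SIAM J. Math. Anal. 50 (2018), 779--809.

\bibitem{BourgainNguyen}
J. Bourgain and H.-M. Nguyen, A new characterization of Sobolev spaces,
C. R. Math. Acad. Sci. Paris 343 (2006), 75--80.

\bibitem{BrezisNguyen}
H. Brezis and H.-M. Nguyen, Non-local functionals related to the total variation
and connections with image processing, Ann. PDE 4 (2018), Paper No. 9.

\bibitem{BSVY}
H. Brezis, A. Seeger, J. Van Schaftingen and P.-L. Yung, Families of functionals
representing Sobolev norms, Anal. PDE 17 (2024), 943--979.

\bibitem{BVY}
H. Brezis, J. Van Schaftingen and P.-L. Yung, A surprising formula for Sobolev
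norms, Proc. Natl. Acad. Sci. USA 118 (2021), Paper No. e2025254118.

\bibitem{DYYZ}
F. Dai, D. Yang, W. Yuan and Y. Zhao, Sharp truncated difference estimates for
nonlocal nonconvex functionals defined by superlevel sets, arXiv:2610.04259.

\bibitem{Elbau}
P. Elbau, Sequential lower semi-continuity of non-local functionals,
arXiv:1104.2686.

\bibitem{Kallenberg}
O. Kallenberg, Foundations of Modern Probability, Second edition, Springer,
New York, 2002.

\bibitem{KOJ}
S. Kindermann, S. Osher and P. W. Jones, Deblurring and denoising of images by
nonlocal functionals, Multiscale Model. Simul. 4 (2005), 1091--1115.

\bibitem{KR}
J. F. C. Kingman and A. P. Robertson, On a theorem of Lyapunov,
J. London Math. Soc. 43 (1968), 347--351.

\bibitem{KZ}
C. Kreisbeck and E. Zappale, Loss of double-integral character during relaxation,
SIAM J. Math. Anal. 53 (2021), 351--385.

\bibitem{Lin}
X. Lin, D. Yang, S. Yang, W. Yuan and Y. Zhang, Gamma-convergence of weak-type
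nonlocal functionals, arXiv:2610.07001.

\bibitem{Lindenstrauss}
J. Lindenstrauss, A short proof of Liapounoff's convexity theorem,
J. Math. Mech. 15 (1966), 971--972.

\bibitem{Milne}
S. C. Milne, Peano curves and smoothness of functions,
Adv. Math. 35 (1980), 129--157.

\bibitem{MS}
T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of
Tur\'an, Canad. J. Math. 17 (1965), 533--540.

\bibitem{MP}
R. Murray and A. Pickarski, On probabilistic embeddings in optimal dimension
reduction, arXiv:2408.02433.

\bibitem{Nguyen}
H.-M. Nguyen, Some new characterizations of Sobolev spaces,
J. Funct. Anal. 237 (2006), 689--720.

\bibitem{Pedregal}
P. Pedregal, Nonlocal variational principles,
Nonlinear Anal. 29 (1997), 1379--1392.

\bibitem{ROF}
L. I. Rudin, S. Osher and E. Fatemi, Nonlinear total variation based noise removal
algorithms, Phys. D 60 (1992), 259--268.

\bibitem{Valadier}
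M. Valadier, Young measures, in: Methods of Nonconvex Analysis (Varenna, 1989),
Lecture Notes in Math. 1446, Springer, Berlin, 1990, 152--188.

\end{thebibliography}

\end{document}
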